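\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\var}{{\mathbf{Var}}}
\newcommand{\cov}{{\mathbf{Cov}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[The variance expansion for random zeros]
{A short proof of the variance expansion for random zeros on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The integral of a smooth form over the zero divisor of a Gaussian holomorphic section of $L^k$, where $L$ is a positive line bundle, is called a linear statistic. Shiffman proved that its variance has a complete asymptotic expansion in $1/k$ and found the first two coefficients. We give a short proof of this theorem. The expansion comes from the Taylor series of one smooth function of two variables. The sub-leading coefficient is then read off from the reproducing property and the diagonal expansion of the Bergman kernel.
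\end{abstract}

\maketitle

\section{Introduction}

The zeros of Gaussian holomorphic functions fluctuate very little when they are counted with a smooth weight. In one variable, this was studied by Forrester--Honner \cite{FH}, Sodin--Tsirelson \cite{ST} and Nazarov--Sodin \cite{NS}. For sections of high powers of a positive line bundle, Shiffman--Zelditch proved equidistribution of the zeros \cite{SZ99}, an exact formula for the variance \cite{SZ08}, and its leading asymptotics \cite{SZ10}. Shiffman \cite{Sh} then obtained the complete expansion of the variance in codimension one. Recent results in higher codimension, and further references, can be found in \cite{Gu}. The purpose of this article is to give a simpler proof of Shiffman's theorem.

Let $(L,h)$ be a Hermitian holomorphic line bundle with positive curvature $\Theta_h$ on a compact complex manifold $M$ of dimension $m$. The K\"ahler form, volume form and scalar curvature of $M$ are
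$$\om=\frac i2\Theta_h=\frac i2\sum g_{p\bar q}\,dz^p\wedge d\bar z^q,\qquad \Om=\frac{\om^m}{m!},\qquad
\rho=-\sum g^{p\bar q}\,\frac{\partial^2\log\det g}{\partial z^p\partial\bar z^q}.$$
Choose a basis $\{S^k_j\}$ of $H^0(M,L^k)$ that is orthonormal for the $L^2$ inner product defined by $h^k$ and $\Om$. A {\it standard Gaussian section\/} is a sum $s^k=\sum_j\xi_jS^k_j$, where the $\xi_j$ are independent complex random variables with density $\pi^{-1}e^{-|\xi|^2}$. We write $(Z_{s^k},\psi)$ for the integral of an $(m-1,m-1)$-form $\psi$ over the zero divisor of $s^k$.

\begin{theo}\label{main} {\rm \cite[Theorem 1.1]{Sh}} Let $s^k\in H^0(M,L^k)$ be standard Gaussian sections. For each real $\ccal^\infty$ form $\psi$ of bidegree $(m-1,m-1)$ on $M$, there are constants $A_0,A_1,\dots$ such that, for all $N\ge1$,
$$\var(Z_{s^k},\psi)=\sum_{p=0}^{N-1}A_p\,k^{-m-p}+O(k^{-m-N})\qquad\mbox{as }\ k\to\infty.$$
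The first two are
\begin{align}
A_0&=\frac{\pi^{m-2}\zeta(m+2)}4\,\|\ddbar\psi\|_2^2\,,\label{A0}\\
A_1&=-\pi^{m-2}\zeta(m+3)\left\{\frac18\int_M\rho\,|\ddbar\psi|^2\,\Om+\frac14\,\|\partial^*\ddbar\psi\|_2^2\right\}.\label{A1}
\end{align}
\end{theo}

The norms are normalized as in \cite{Sh}: if $f$ is the real function defined by $i\ddbar\psi=f\,\Om$, then
\begin{equation}\label{norms}
|\ddbar\psi|^2=f^2,\qquad
\|\partial^*\ddbar\psi\|_2^2=\|\dbar f\|_2^2=\int_M\sum g^{p\bar q}\,\frac{\partial f}{\partial z^p}\frac{\partial f}{\partial\bar z^q}\;\Om\,.
\end{equation}

The variance is an integral of the dilogarithm $\sum_nP_k^{2n}/n^2$, where $P_k$ is the normalized Bergman kernel. The difficulty is that $P_k=1$ on the diagonal, and the dilogarithm is not differentiable at $1$. The proof in \cite{Sh}, which is the only earlier one we know, starts from the scaled expansion \cite{SZ02} of the kernel in powers of $k^{-1/2}$ on shrinking balls. It sharpens the remainder near the diagonal, expands each power $P_k^{2n}$ by the multinomial theorem, and estimates the resulting double series. It computes $A_1$ in Bochner coordinates, from the off-diagonal curvature terms of Lu--Shiffman \cite{LS} and the Wick formula.

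We replace these steps by three observations.
\begin{enumerate}
\item[(i)] The amplitude of the Bergman kernel can be moved into the exponent. Then $P_k^{2n}$ is approximated by $e^{-nk\Phi}$, where $\Phi$ is a smooth function of $1/k$. One application of Laplace's method, with large parameter $nk$, treats all $n$ at once.
\item[(ii)] An error $\delta$ in $P_k^2$ gives an error of at most $\sqrt{n\delta}$ in $P_k^{2n}$. This is summable against $1/n^2$, so the singularity of the dilogarithm needs no further attention.
\item[(iii)] The coefficient $A_1$ is determined by the term $n=1$, to which the reproducing property applies. No off-diagonal coefficient has to be known.
\end{enumerate}

Several ingredients are borrowed. Summing the dilogarithm term by term to obtain zeta values is done in \cite{ST,SZ10,Sh}, and \cite{Sh} also uses the second-order vanishing of $1-P_k^2$ on the diagonal. The case $n=1$ of (i) is essentially the Laplace expansion of the Berezin transform due to Engli\v s \cite{En} and Karabegov--Schlichenmaier \cite{KS}. The fact that this transform fixes constants is used to control unknown kernel coefficients in \cite[\S3.4]{IKPS}. The symmetrization in Lemma~\ref{second} is familiar from variance computations for determinantal processes.

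\section{Background}

Let $K_k(z,w)=\sum_jS^k_j(z)\otimes\overline{S^k_j(w)}$ be the Bergman kernel, and let $|K_k(z,w)|=|K_k(w,z)|$ be its pointwise norm. We put
$$B_k(z)=|K_k(z,z)|,\qquad P_k(z,w)=\frac{|K_k(z,w)|}{\sqrt{B_k(z)B_k(w)}}\in[0,1].$$
We always take $k$ large, so that $B_k>0$. Orthonormality of the $S^k_j$ gives $\int_M|K_k(z,w)|^2\,\Om(w)=B_k(z)$, that is,
\begin{equation}\label{repro}
\int_MP_k(z,w)^2\,B_k(w)\,\Om(w)=1\,.
\end{equation}
Integrals over $M\times M$ are taken with respect to $\Om(z)\,\Om(w)$, and $f_1\otimes f_2$ is the function $f_1(z)f_2(w)$. In a coordinate chart, we write $|u|_z^2=\sum g_{p\bar q}(z)u^p\bar u^q$ for $u\in\C^m$. The symbol $O(k^{-\infty})$ means $O(k^{-N})$ for every $N$.

Apart from textbook facts, we quote only the standard asymptotics of the Bergman kernel, which go back to Catlin \cite{Ca} and Zelditch \cite{Ze}. We need no derivatives of the remainders.

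\begin{theo}\label{bergman}
{\rm (a) \cite[Prop.~2.6]{SZ08}} Outside any fixed neighborhood of the diagonal, $P_k=O(k^{-\infty})$ uniformly.

{\rm (b) \cite[Theorem 3.1 and \S2.4]{BBS}} Each point of $M$ is the center of a coordinate ball $V$ for which there are smooth functions $D,b_1,b_2,\dots$ on $V\times V$ such that, for all $N$,
\begin{equation}\label{wkb}
\frac{\pi^m}{k^m}\,|K_k(z,w)|=e^{-kD(z,w)/2}\,\Big|1+\sum_{j=1}^Nb_j(z,w)k^{-j}\Big|+O(k^{-N-1})
\end{equation}
uniformly on $V\times V$. Here $b_1(z,z)=\frac12\rho(z)$, and
$$D(z,w)=D(w,z)\ge0,\qquad D(z,z+u)=|u|_z^2+O(|u|^3).$$
\end{theo}

Formula \eqref{wkb} is the absolute value of the expansion in \cite{BBS}. The function $D$ is the diastasis $\phi(z)+\phi(w)-2\Re\tilde\phi(z,\bar w)$, where $\phi$ is a local weight of $h$ and $\tilde\phi$ is a Hermitian almost holomorphic extension of $\phi$. The value of $b_1(z,z)$ is due to Lu \cite{Lu}. On the diagonal, \eqref{wkb} gives
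\begin{equation}\label{diag}
\pi^mB_k=k^m\Big(1+\frac\rho{2k}+O(k^{-2})\Big)\qquad\mbox{uniformly on }M.
\end{equation}

As in \cite{Sh}, we start from the variance formula of Shiffman--Zelditch. We include a proof, based on the classical Frullani integral for the logarithm.

\begin{theo}\label{variance} {\rm \cite[Theorem 3.1]{SZ08}} If $i\ddbar\psi=f\,\Om$, then
$$\var(Z_{s^k},\psi)=\frac1{4\pi^2}\sum_{n=1}^\infty\frac1{n^2}\int_{M\times M}P_k^{2n}\;f\otimes f\,.$$
\end{theo}

\begin{proof}
The random variable $X_z=|s^k(z)|^2_{h^k}/B_k(z)$ is exponential with mean $1$. By the Poincar\'e--Lelong formula, $(Z_{s^k},\psi)$ differs from $\frac1{2\pi}\int_M(\log X_z)f(z)\,\Om(z)$ by a nonrandom constant. So it suffices to show that
$\cov(\log X_z,\log X_w)=\sum_nP^{2n}/n^2$, where $P=P_k(z,w)$.

Now $X_z$ and $X_w$ are the squared moduli of jointly complex Gaussian variables, with unit variances and with covariance of modulus $P$. Hence
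$$\E\,e^{-\sigma X_z-\tau X_w}=\frac1{(1+\sigma)(1+\tau)-\sigma\tau P^2}
=\sum_{n=0}^\infty\frac{P^{2n}\sigma^n\tau^n}{(1+\sigma)^{n+1}(1+\tau)^{n+1}}$$
for $\sigma,\tau\ge0$. The term $n=0$ is $\E e^{-\sigma X_z}\,\E e^{-\tau X_w}$. Since $\log x=\int_0^\infty(e^{-\sigma}-e^{-\sigma x})\,d\sigma/\sigma$, we get
$$\cov(\log X_z,\log X_w)=\sum_{n=1}^\infty P^{2n}\left(\int_0^\infty\frac{\sigma^{n-1}\,d\sigma}{(1+\sigma)^{n+1}}\right)^2=\sum_{n=1}^\infty\frac{P^{2n}}{n^2}\,.$$
Fubini's theorem applies throughout, because the integrand for $\log x$ does not change sign and $\E(\log X_z)^2$ is a finite constant.
\end{proof}

\section{Powers of the normalized kernel}

In this section we expand the integrals in Theorem~\ref{variance} uniformly in $n$, and we compute their first coefficients.

\begin{prop}\label{powers} There are linear functionals $c_{jl}$ {\rm($j,l\ge0$)} on $\ccal^\infty(M\times M)$ such that, for each $F\in\ccal^\infty(M\times M)$ and each $N\ge1$,
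\begin{equation}\label{moments}
\int_{M\times M}P_k^{2n}\,F=\sum_{j+l<N}\frac{c_{jl}(F)}{n^{m+j}\,k^{m+j+l}}+O\big(\sqrt n\;k^{-m-N}\big)
\end{equation}
as $k\to\infty$, uniformly for $n\ge1$. Moreover,
\begin{equation}\label{c00}
c_{00}(F)=\pi^m\int_MF(z,z)\,\Om(z),\qquad c_{01}(F)=0,
\end{equation}
and for real $f\in\ccal^\infty(M)$,
\begin{equation}\label{dirichlet}
c_{10}\big((f\otimes1-1\otimes f)^2\big)=2\pi^m\|\dbar f\|_2^2\,.
\end{equation}
\end{prop}

The first step is to write $P_k^2$ as a pure exponential.

\begin{lem}\label{phase} Each point of $M$ is the center of a coordinate ball $V$ for which there are constants $c,t_0>0$ and real quadratic forms $q_{z,w,t}$ on $\C^m=\R^{2m}$, depending smoothly on $(z,w,t)\in\overline V\times\overline V\times[-t_0,t_0]$, such that
\begin{gather}
P_k(z,w)^2=\exp\big(-k\,q_{z,w,1/k}(w-z)\big)+O(k^{-\infty})\quad\mbox{uniformly on }V\times V,\label{pure}\\
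q_{z,z,t}(u)=|u|_z^2+O(t^2|u|^2),\qquad q_{z,w,t}(u)\ge c|u|^2.\label{q}
\end{gather}
\end{lem}

\begin{proof}
Take a ball $V$ slightly smaller than the one in Theorem~\ref{bergman}(b). By Borel's lemma, there is a smooth function $b(z,w,t)$ on $\overline V\times\overline V\times\R$ whose Taylor series at $t=0$ is $1+\sum_jb_j(z,w)t^j$. Choose $t_0$ so that $|b|\ge\frac12$ for $|t|\le t_0$, and put
$$\Phi(z,w,t)=D(z,w)-t\log\left|\frac{b(z,w,t)\,b(w,z,t)}{b(z,z,t)\,b(w,w,t)}\right|.$$
The left side of \eqref{wkb} equals $e^{-kD(z,w)/2}|b(z,w,1/k)|+O(k^{-\infty})$, and therefore
$$P_k(z,w)^2=\frac{|K_k(z,w)|\,|K_k(w,z)|}{|K_k(z,z)|\,|K_k(w,w)|}=e^{-k\Phi(z,w,1/k)}+O(k^{-\infty}).$$

On the diagonal, $d_z\Phi=d_w\Phi$ because $\Phi$ is symmetric in $z$ and $w$, and $d_z\Phi+d_w\Phi=0$ because $\Phi(z,z,t)=0$. So $\Phi$ and $d_w\Phi$ both vanish there. Taylor's formula now gives $\Phi(z,w,t)=q_{z,w,t}(w-z)$, where
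$$q_{z,w,t}(u)=\int_0^1(1-\tau)\;d^2_w\Phi\big(z,z+\tau(w-z),t\big)(u,u)\,d\tau$$
and $d_w^2$ is the real Hessian in the second variable. This proves \eqref{pure}.

Since $b(z,w,0)=1$, the difference $\Phi-D$ is $t^2$ times a smooth function. This gives the first part of \eqref{q}. The second part follows by continuity, after shrinking $V$ and $t_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{powers}]
Fix a finite smooth partition of unity $\chi_0,\chi_1,\dots,\chi_r$ on $M\times M$ such that $\chi_0$ vanishes near the diagonal and each other $\chi_\alpha$ has compact support in a set $V\times V$ given by Lemma~\ref{phase}. Since $P_k^{2n}\le P_k^2$, Theorem~\ref{bergman}(a) shows that $\int P_k^{2n}\chi_0F=O(k^{-\infty})$ uniformly in $n$.

Let $\alpha\ge1$. For $x,y\in[0,1]$ we have
$$|x^n-y^n|\le\min\{1,\,n|x-y|\}\le\sqrt{n|x-y|}\,.$$
Hence \eqref{pure} implies that, uniformly in $n$ and on $V\times V$,
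$$P_k(z,w)^{2n}=\exp\big(-nk\,q_{z,w,1/k}(w-z)\big)+\sqrt n\;O(k^{-\infty}).$$
We multiply by $\chi_\alpha F$, integrate, and substitute $w=z+u/\sqrt{nk}$. Summing over $\alpha$ gives
\begin{equation}\label{key}
\int_{M\times M}P_k^{2n}\,F=\frac1{(nk)^m}\,J\Big(\frac1{\sqrt{nk}},\frac1k\Big)+\sqrt n\;O(k^{-\infty}),
\end{equation}
where $J=J_1+\dots+J_r$ and, in the chart belonging to $\chi_\alpha$,
\begin{equation}\label{J}
J_\alpha(\ep,t)=\int_V\int_{\C^m}e^{-q_{z,z+\ep u,t}(u)}\,(\chi_\alpha F)(z,z+\ep u)\,\det g(z+\ep u)\,du\;\Om(z).
\end{equation}
Here $du$ is Lebesgue measure, and the integrand is taken to be zero when $z+\ep u\notin V$. The function $J$ depends on neither $n$ nor $k$.

The integrand in \eqref{J} is smooth. By \eqref{q}, each of its derivatives in $(\ep,t)$ is bounded by a fixed polynomial in $|u|$ times $e^{-c|u|^2}$. So $J$ is smooth near $(0,0)$. It is even in $\ep$, by the substitution $u\mapsto-u$. Let $c_{jl}(F)$ be the coefficient of $\ep^{2j}t^l$ in its Taylor series; this is linear in $F$. Then
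$$J(\ep,t)=\sum_{j+l<N}c_{jl}(F)\,\ep^{2j}t^l+O(t^N)\qquad\mbox{for }\ \ep^2\le t,\quad t\to0.$$
Together with \eqref{key}, this proves \eqref{moments}.

For the coefficients, we use two Gaussian integrals, which are immediate in linear coordinates with $g_{p\bar q}(z)=\delta_{pq}$:
$$\int_{\C^m}e^{-|u|_z^2}\det g(z)\,du=\pi^m,\qquad
\int_{\C^m}\big(df_z(u)\big)^2e^{-|u|_z^2}\det g(z)\,du=2\pi^m|\dbar f(z)|^2.$$
By \eqref{q}, \eqref{J} and the first integral, $J(0,t)=\pi^m\int_MF(z,z)\,\Om(z)+O(t^2)$. This is \eqref{c00}. If $F=(f\otimes1-1\otimes f)^2$, then $\ep^{-2}F(z,z+\ep u)$ is $O(|u|^2)$ and tends to $(df_z(u))^2$ as $\ep\to0$. By dominated convergence and the second integral, $\ep^{-2}J(\ep,0)\to2\pi^m\|\dbar f\|_2^2$. This is \eqref{dirichlet}.
\end{proof}

The one further coefficient that we need is forced by the identity \eqref{repro}.

\begin{lem}\label{second} For real $f\in\ccal^\infty(M)$,
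$$c_{10}(f\otimes f)=-\pi^m\left\{\frac12\int_M\rho f^2\,\Om+\|\dbar f\|_2^2\right\}.$$
\end{lem}

\begin{proof}
Proposition~\ref{powers} with $n=1$ and $N=2$ says that
\begin{equation}\label{one}
k^m\int_{M\times M}P_k^2\,F=\pi^m\int_MF(z,z)\,\Om(z)+\frac{c_{10}(F)}k+O(k^{-2}).
\end{equation}
In particular, $k^m\int P_k^2=O(1)$. We multiply \eqref{repro} by $\pi^mf(z)^2$, integrate in $z$, and apply \eqref{diag} and then \eqref{one}:
\begin{align*}
\pi^m\int_Mf^2\,\Om&=k^m\int_{M\times M}P_k^2\,\Big(f^2\otimes1+\frac1{2k}\,f^2\otimes\rho\Big)+O(k^{-2})\\
&=\pi^m\int_Mf^2\,\Om+\frac1k\Big(c_{10}(f^2\otimes1)+\frac{\pi^m}2\int_M\rho f^2\,\Om\Big)+O(k^{-2}).
\end{align*}
Thus $c_{10}(f^2\otimes1)=-\frac{\pi^m}2\int_M\rho f^2\,\Om$. By \eqref{one} and the symmetry of $P_k$, the coefficient $c_{10}(1\otimes f^2)$ has the same value. The lemma now follows from \eqref{dirichlet} and the identity
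\[2\,f\otimes f=f^2\otimes1+1\otimes f^2-(f\otimes1-1\otimes f)^2.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We insert \eqref{moments}, with $F=f\otimes f$, into Theorem~\ref{variance}. Since $\sum_n\sqrt n/n^2<\infty$, the remainders can be summed, and we obtain
$$\var(Z_{s^k},\psi)=\frac1{4\pi^2}\sum_{j+l<N}\zeta(m+2+j)\,c_{jl}(f\otimes f)\,k^{-m-j-l}+O(k^{-m-N}).$$
This is the required expansion, with
$$A_p=\frac1{4\pi^2}\sum_{j=0}^p\zeta(m+2+j)\,c_{j,p-j}(f\otimes f).$$
By \eqref{c00} and Lemma~\ref{second},
$$A_0=\frac{\pi^{m-2}\zeta(m+2)}4\int_Mf^2\,\Om,\qquad
A_1=-\frac{\pi^{m-2}\zeta(m+3)}4\left\{\frac12\int_M\rho f^2\,\Om+\|\dbar f\|_2^2\right\}.$$
In view of \eqref{norms}, these are \eqref{A0} and \eqref{A1}.\qed

\section{Remarks}

The proof uses very little about the dilogarithm. If $G(x)=\sum_{n\ge1}a_nx^n$ with $\sum\sqrt n\,|a_n|<\infty$, the same summation gives a complete expansion of $\int_{M\times M}G(P_k^2)\,F$, with $\sum_na_nn^{-m-j}$ in place of $\zeta(m+2+j)$. We have not considered the supplementary description of the higher $A_p$ by curvature invariants, for which we refer to \cite[\S5]{Sh}.

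The normalizations can be checked on the hyperplane bundle over $\CP^1$ with the Fubini--Study metric. Here the area is $\pi$ and $\rho=2$. If we identify $\CP^1$ with the unit sphere in $\R^3$, then $P_k(x,y)^2=\big(\frac{1+x\cdot y}2\big)^k$. The function $f=x_3$ has mean zero, so $f\,\Om=i\ddbar\psi$ for some real function $\psi$. We have $\|f\|_2^2=\pi/3$ and $\|\dbar f\|_2^2=2\pi/3$. By rotational symmetry,
$$\int_{\CP^1}P_k(x,y)^{2n}f(y)\,\Om(y)=\pi f(x)\int_0^1\tau^{nk}(2\tau-1)\,d\tau=\frac{\pi\,nk\,f(x)}{(nk+1)(nk+2)}\,.$$
Theorem~\ref{variance} therefore gives
$$\var(Z_{s^k},\psi)=\frac1{12}\sum_{n=1}^\infty\frac{k}{n(nk+1)(nk+2)}=\frac{\zeta(3)}{12\,k}-\frac{\zeta(4)}{4\,k^2}+O(k^{-3}),$$
in agreement with \eqref{A0} and \eqref{A1}.

\end{document}
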